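# Threshold-Controlled Inversion of the Response Hierarchy in 2D Bootstrap Percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of two-dimensional bootstrap percolation suggest that the response peaks of the absorbing state share one window at threshold $k=2$ and split only at $k=3,4$. Here we analyze the large-size limit rigorously. We prove that the peaks split at every $k\ge2$, and that raising the threshold changes their order. For $k=2$, six standard observables peak at six distinct points, with explicit asymptotic gaps, and the two cluster-boundary peaks come first. For $k=3,4$, these two peaks come last. They approach $p=1$ as $L^{-1/5}$ and $L^{-1/4}$, and their heights grow as $L^{6/5}$ and $L^{3/2}$. We obtain the prefactors and the full scaling function, which is governed by a Poisson number of small enclosed clusters. With no fitted parameter, the high-threshold formulas match the reported peak positions to within $0.015$.

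## I. Introduction

Bootstrap percolation is a basic model of irreversible cooperative activation [1]. On the square lattice with threshold $k=2$, rare droplets trigger complete activation [2] at an initial density close to $\pi^2/(18\ln L)$ [3]. Corrections to this value are known in increasing detail [4–6], most recently also for the modified rule [7]. Balogh and Bollobás bounded the width of the transition by $O(\ln\ln L/\ln^2L)$ [8]. For $k=3$, the final density is analytic, correlations decay exponentially, and relaxation is exponentially fast [9,10].

These results do not say where geometric observables peak. Wang, Liu, Qi, Tang, and Di [11] studied that question numerically for $L\le180$. They reported one response window for $k=2$, and separate branches with growing cluster-boundary peaks for $k=3,4$. They presented these findings as trends over the simulated sizes and left the asymptotic laws open.

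We derive such laws. Theorem 1 resolves the $k=2$ window into six peaks. Theorem 2 gives the exact scaling of the boundary peaks for $k=3,4$, and Theorem 3 proves that branch separation at these thresholds persists as $L\to\infty$. Together they show that the boundary peaks move from one end of the hierarchy to the other.

## II. Model and Observables

Each site of the $L\times L$ torus is independently a *seed* (initially active) with probability $p$ and a *vacancy* with probability $q=1-p$. At each step, every inactive site with at least $k$ active neighbors becomes active forever. We put $N=L^2$. Distances are graph distances unless stated otherwise, and $C,c$ denote positive constants.

### A. Observables and characteristic points

We use the absorbing-state observables of Ref. [11]:

- $G_{\rm e}$ and $G_{\rm s}$ are the numbers of boundary edges and boundary sites per non-singleton active cluster. A boundary edge joins an active site to an inactive one, and a boundary site is the active end of such an edge. The ratios are formed in each realization and set to zero if the number $n_{\rm ns}$ of non-singleton clusters vanishes.
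- $B=N_{\rm b}/N$, where $N_{\rm b}$ counts all boundary edges.
- $n$ is the density of isolated active sites.
- $k_2=\operatorname{Var}\rho_\infty$ and $\Delta=\langle\rho_\infty\rangle-p$, where $\rho_\infty$ is the final active density.

For each mean response curve, $p^*_\alpha$ is any global maximizer on $[0,1]$ and $A^*_\alpha$ is the maximum. The labels $\alpha={\rm e},{\rm s}$ refer to $G_{\rm e},G_{\rm s}$, and $G$ stands for either one.

### B. Known inputs

The final state does not depend on the order of updates. For $k\ge2$, an activation never increases $N_{\rm b}$, so $N_{\rm b}$ is at most four times the number of seeds. We also use the Harris inequality and the following results.

**(I) Rectangles [2].** Let $k=2$. A rectangle is *internally filled* if its own seeds activate it. The final state arises by repeatedly merging internally filled rectangles at distance at most 2. If this process reaches a long side of at least $s\in\mathbb N$, it produces an internally filled subrectangle with long side in $[s,2s]$. An internally filled $i\times j$ rectangle contains at least $(i+j)/2$ seeds.

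**(II) Droplet bounds.** Let $k=2$, $\lambda=\pi^2/18$, and $p$ be small. A square of side at least $2/p$ is internally filled with probability at least $e^{-2\lambda/p}$ [4]. A box of side $M$ contains an internally filled rectangle with long side at least $p^{-1}\ln(1/p)$ with probability at most $M^2e^{-2\lambda/p+C/\sqrt p}$ (Ref. [5], Theorem 2.1 and the deduction following it).

**(III) Poisson approximation [12].** Suppose each event $F_i$ is independent of the family of events indexed outside a set $\mathcal N_i\ni i$. The total variation distance between the number of events that occur and a Poisson variable of the same mean is at most
$$2\sum_i\sum_{j\in\mathcal N_i}\big[\mathbb P(F_i)\mathbb P(F_j)+\mathbf 1_{j\ne i}\mathbb P(F_i\cap F_j)\big].$$

**(IV) Monotone events (Ref. [13], Theorem 2.38).** Let $R$ be the probability of an event that depends on finitely many sites and is increasing in the vacancy set. Then $\ln R/\ln q$ is nonincreasing in $q$. This property passes to limits and gives
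$$-\frac{dR}{dp}\ge\frac{R\ln R}{q\ln q},\tag{1}$$
read with one-sided Dini derivatives where necessary.

## III. Results and Discussion

For $k=1$ the final state is empty or full, so the geometric observables vanish. We therefore start at $k=2$. All limits are taken as $L\to\infty$.

### A. The $k=2$ case: six separate peaks

Let $S(p)$ be the probability that the torus is not fully activated. Define $p_0$ by $S(p_0)=1/e$, and put
$$\epsilon=\frac{\lambda}{\ln L},\qquad w=\frac{\epsilon^2}{2\lambda}=\frac{\pi^2}{36\ln^2L}.$$

**Theorem 1.** *For $k=2$ and all sufficiently large $L$,*
$$p^*_{\rm e}<p^*_{\rm s}<p^*_n<p^*_B<p^*_{k_2}<p^*_\Delta .$$
*More precisely, $p^*_\alpha=p_0+w[x_\alpha+o(1)]$, with the following offsets and heights.*

| Observable | $x_\alpha$ | $A_\alpha^*\sim$ |
|---|---|---|
| $G_{\rm e}$ | $\ln(152w/33)$ | $22/3$ |
| $G_{\rm s}$ | $\ln(35w/3)$ | $3$ |
| $n$ | $-\ln\ln N$ | $\epsilon$ |
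| $B$ | $-\ln\ln N$ | $4\epsilon$ |
| $k_2$ | $\ln\ln2$ | $1/4$ |
| $\Delta$ | $\ln\ln(1/w)$ | $1$ |

*The remaining gap is $p^*_B-p^*_n\sim11\epsilon w$.*

The proof rests on two lemmas, established in Appendices A and B. They involve the interval $I=[\epsilon/3,2\epsilon]$ and the mean number $H(p)$ of droplets, defined in Appendix A.

**Lemma 1.** *Uniformly on $I$, $\ln H=2\lambda(\epsilon^{-1}-p^{-1})+O(\epsilon^{-1/2})$. Both $H'/H$ and $H''/H'$ equal $2\lambda p^{-2}[1+O(\epsilon^{1/5})]$.*

**Lemma 2.** *Uniformly on $I$,*
$$S=e^{-H}+O(\epsilon^{20}),\qquad\langle1-\rho_\infty\rangle=e^{-H}[1+O(\epsilon)]+O(\epsilon^{10}).$$
*For $\alpha\in\{{\rm e},{\rm s},n,B\}$, the mean response on $I$ is $e^{-H}P_\alpha(p)+O(\epsilon^{10})$. Here $P_\alpha$ is independent of $L$ and analytic at $0$, with*
$$P_{\rm e}=\tfrac{22}3\big(1+\tfrac{152}{33}p\big)+O(p^2),\qquad P_{\rm s}=3\big(1+\tfrac{35}3p\big)+O(p^2),$$
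$$P_n=p-12p^2+O(p^3),\qquad P_B=4p-4p^2+O(p^3).$$
*These four responses are $O(\epsilon^{10})$ for $p\ge2\epsilon$, and at most $P_\alpha(\epsilon/3)+o(\epsilon)$ for $p\le\epsilon/3$.*

*Proof of Theorem 1.* The lemmas give $H(p_0)\to1$. Whenever $|\ln H(p)|=O(\ln\epsilon^{-1})$, they also give $p=\epsilon+O(\epsilon^{3/2})$ and, on integrating $H'/H$,
$$(p-p_0)/w=\ln H(p)+o(1).\tag{2}$$

For $\alpha\in\{{\rm e},{\rm s},n,B\}$, put $\Phi_\alpha=e^{-H}P_\alpha$, $\gamma_\alpha=P_\alpha'/P_\alpha>0$, and $u_\alpha=\ln(H'/\gamma_\alpha)$. On $I$,
$$(\ln\Phi_\alpha)'=\gamma_\alpha(1-e^{u_\alpha}),\qquad u_\alpha'\sim2\lambda/p^2 .\tag{3}$$
The function $u_\alpha$ is negative at $\epsilon/3$ and positive at $2\epsilon$. Hence $\Phi_\alpha$ is unimodal on $I$, with its maximum at the zero $\hat p_\alpha$ of $u_\alpha$. At that point $H\sim w\gamma_\alpha\to0$.

Since $\Phi_\alpha\gamma_\alpha$ is of order one at $\hat p_\alpha$, Eq. (3) shows that $\Phi_\alpha$ falls by at least $c\epsilon^6$ at distance $\epsilon^4$ from it. This exceeds the error $O(\epsilon^{10})$. The maximal value $P_\alpha(\epsilon)+o(\epsilon)$ also exceeds the bounds outside $I$, because $P_\alpha'(0)>0$. Thus $|p^*_\alpha-\hat p_\alpha|\le\epsilon^4$, and Eq. (2) gives the first four rows. Moreover,
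$$u_n(\hat p_B)=\ln\frac{\gamma_B(\hat p_B)}{\gamma_n(\hat p_B)}\sim11\epsilon ,$$
so Eq. (3) gives $p_B^*-p_n^*\sim11\epsilon w$.

On $I$, the density $\rho_\infty$ exceeds the indicator of full activation by $O(\epsilon)$ in mean. Therefore $k_2=S(1-S)+O(\epsilon)$. Outside $I$, monotonicity gives $k_2\le\langle\rho_\infty\rangle\langle1-\rho_\infty\rangle=O(\epsilon)$. Hence $H(p^*_{k_2})\to\ln2$, which gives the fifth row.

Finally, $p^*_\Delta$ minimizes $1-\Delta=p+\langle1-\rho_\infty\rangle$. For fixed $t>0$, let $p_t$ solve $H=t\ln(1/w)$, and fix $0<\delta<1$. At $p_{1+\delta}$ we have $1-\Delta=p_{1+\delta}+o(w)$. By monotonicity, $1-\Delta$ is at least

- $e^{-1}-o(1)$ for $p\le p_0$;
- $p_0+w^{1-\delta}/2$ for $p_0\le p\le p_{1-\delta}$;
- $p_{1+2\delta}$ for $p\ge p_{1+2\delta}$.

By Eq. (2), each bound exceeds the value at $p_{1+\delta}$. Letting $\delta\to0$ gives the last row. ∎

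All six positions are asymptotic to $\epsilon$, which is consistent with the narrow window seen in Ref. [11]. However, the activation transition takes place on the scale $w$, and five of the six offsets diverge on that scale.

### B. High-threshold response: the boundary peaks

For $k=3,4$, the final inactive set is the largest set of vacancies in which every site has at least $d=5-k$ neighbors. The smallest nonempty sets with this degree property are the $2\times2$ plaquette for $k=3$ and the domino for $k=4$. We call them *minimal cores*. Define
$$(a,b,m,\kappa)=\begin{cases}(4,8,10,2),&k=3,\\(2,12,8,19),&k=4,\end{cases}\qquad r=\frac am,\qquad\mu=\kappa Nq^m .$$

**Theorem 2.** *For $k=3,4$, uniformly in $p\in[0,1]$,*
$$\langle G\rangle=b\kappa^{-r}N^{1-r}\big[\mu^{r-1}(1-e^{-\mu})+o(1)\big].\tag{4}$$
*At fixed $\mu>0$, $G/(bNq^a)$ converges in law to $1/(1+Z_\mu)$, where $Z_\mu$ is Poisson with mean $\mu$. At the peak, $\mu$ tends to the unique positive root of $\mu/(e^\mu-1)=1-r$. With rounded prefactors, both boundary observables therefore satisfy*
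$$\begin{aligned}k=3:&\quad1-p^*\sim0.928\,L^{-1/5},&A^*&\sim3.83\,L^{6/5},\\k=4:&\quad1-p^*\sim0.642\,L^{-1/4},&A^*&\sim3.81\,L^{3/2}.\end{aligned}\tag{5}$$

Call a finite set $W\subset\mathbb Z^2$ a *cage* if each of its sites has at least $d$ neighbors in $W$ and its complement has a finite component $K$ with at least two sites.

**Lemma 3.** *The smallest cages have $m$ sites, and there are $\kappa$ of them up to translation.*

*Proof.* After a rotation, $K$ occupies $j\ge2$ columns and at most $j$ rows. Each of these columns contains at least two sites of $W$. The right neighbor of a rightmost site of $K$ lies in $W$, and it has $d$ neighbors in $W$ that are also to the right of $K$. The same holds on the left. Hence $|W|\ge2j+2(d+1)\ge m$.

Equality forces $K$ to be a domino, an L-tromino, or a plaquette. Its outer boundary $\partial K\subset W$ then has 6, 7, or 8 sites. Of these, respectively 2, 3, and 0 have no neighbor in $\partial K$, and the others have exactly one. Any further site of $W$ is adjacent to at most two sites of $\partial K$.

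For $d=2$, the three shapes thus need at least 4, 5, and 4 further sites. Only the domino attains $|W|=10$, and its four further sites must be the corners of the surrounding ring. The two orientations give $\kappa=2$.

For $d=1$, the plaquette needs no further site, while the tromino needs at least two and is excluded. For the domino, each end site of $\partial K$ needs one of its three outer neighbors, and these choices are disjoint. Hence $\kappa=1+2\cdot3^2=19$. ∎

*Proof of Theorem 2.* Write $G=X/\max(n_{\rm ns},1)$, where $X$ is the total boundary of the non-singleton clusters. First let $\mu$ range over a compact subset of $(0,\infty)$.

*Numerator.* Let $Y$ count the vacant minimal cores. A core with no other vacancy within distance 3 contributes $g$ boundary edges and $g$ boundary sites to $X$, where $g=8$ for $k=3$ and $g=6$ for $k=4$. Every other inactive site has at least $a+1$ vacancies within distance 6. Therefore $\langle|X-gY|\rangle=O(Nq^{a+1})$. Also $g\langle Y\rangle=bNq^a\to\infty$ and $\operatorname{Var}Y=O(Nq^a)$. It follows that $\langle|X/(bNq^a)-1|\rangle\to0$.

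*Denominator.* Call two sites $*$-adjacent if they are nearest or diagonal neighbors. With probability $1-O(Nq^{m+1})=1-o(1)$, every $*$-component of vacancies has at most $m$ sites. On this event, lift the configuration periodically to $\mathbb Z^2$. By planar duality [14], there is exactly one infinite active cluster, and each finite active cluster is enclosed by a single inactive $*$-component.

If such a finite cluster is not a singleton, the enclosing component is a smallest cage. Conversely, each vacant smallest cage is a whole $*$-component, so its interior is active and forms exactly one cluster. Thus $n_{\rm ns}=1+Z$, where $Z$ counts the vacant smallest cages.

Lemma 3 gives $\langle Z\rangle=\mu$. Two distinct smallest cages cover at least $m+1$ sites, so by (III), $Z$ is Poisson up to an error $O(Nq^{m+1})$. This proves the limit law. Since $\langle(1+Z_\mu)^{-1}\rangle=(1-e^{-\mu})/\mu$, it also proves Eq. (4) in this range.

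*Other values of $p$.* Every inactive site has at least $a$ vacancies within distance $a$. Counting such sites gives $\langle X\rangle\le CNq^a$, and $\langle X^2\rangle^{1/2}\le CNq^a$ if $Nq^a\ge1$. Counting seeds gives the same two bounds with $q^a$ replaced by $p$.

In each of $\lfloor L/4\rfloor^2$ disjoint boxes, fix a smallest cage around a domino. The number $Z'$ of boxes with a vacant cage and two seeds inside is binomial, with mean at least $cNp^2q^m$. We have $G\le2X/(1+Z')$ and
$$\langle(1+Z')^{-2}\rangle\le2\big\langle[(1+Z')(2+Z')]^{-1}\big\rangle\le2\langle Z'\rangle^{-2}.$$
The Cauchy–Schwarz inequality and the bound $G\le X$ now yield
$$\langle G\rangle\le\begin{cases}CN^{1-r}\min(\mu^r,\mu^{r-1}),&p\ge1/2,\\C\min(Np,1/p)\le C\sqrt N,&p\le1/2.\end{cases}$$
As $r<1/2$, Eq. (4) holds uniformly. Maximizing its scaling function gives $\mu\approx0.947$ for $k=3$ and $\mu\approx0.550$ for $k=4$, and hence Eq. (5). ∎

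The growing peak is thus a rare-event effect. The giant cluster carries almost all of the boundary, and the first enclosed non-singleton cluster halves $G$. In particular, $G$ is not self-averaging at its peak.

### C. High-threshold response: the interior branches

**Theorem 3.** *For $k=3,4$, the curves $\langle n\rangle$, $\langle B\rangle$, $Nk_2$, and $\Delta$ converge uniformly to continuous functions that vanish only at $p=0,1$. Their peaks therefore stay away from $0$ and $1$, and $L^2A^*_{k_2}$ has a positive limit. For large $L$,*
$$\begin{aligned}k=3:&\quad p_n^*<p_B^*<p_\Delta^*<\min(p^*_{\rm e},p^*_{\rm s}),\\k=4:&\quad p_n^*<p_B^*<p^*_{k_2}<p_\Delta^*<\min(p^*_{\rm e},p^*_{\rm s}),\end{aligned}$$
*with all gaps bounded away from zero.*

*Proof.* Convergence is shown in Appendix C. By Theorem 2, it remains to order the maximizers of the limit curves, which we denote by $n,B,\sigma^2,\Delta$.

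*The case $k=4$.* Only isolated vacancies are activated. Inclusion–exclusion and summation of covariances over distances at most 2 give
$$\Delta=qp^4,\qquad B=4pq(1-p^3),$$
$$n=pq^4(1-4p^3+4p^5+2p^6-4p^7+p^8),$$
$$\sigma^2=pq+qp^4(9-10p)+q^2p^6(4+4p-13p^2).$$
The last factor of $n$ is the probability of a decreasing event, so $n$ peaks at $p\le1/5$. The maximizer of $B$ solves $5p^3+p^2+p=1$ and lies in $(0.42,0.43)$. That of $\Delta$ is $4/5$.

All three terms of $\sigma^2$ increase on $(0,1/2]$, the last two with positive derivative, and $\sigma^2(1/2)>3/8$. For $p\ge3/4$ the third term is nonpositive, so $\sigma^2\le3/16+1.5\times0.082<3/8$. Hence $\sigma^2$ peaks in $(1/2,3/4)$.

*The case $k=3$: the peak of $n$.* Write $n=pq^4R$, where $R$ is the probability that the four vacant neighbors of a seed stay inactive. They survive the first step with probability
$$R_1=q^4+4pq^5+2p^2q^6\ge R,$$
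as one sees by conditioning on the four diagonal sites. Equation (1) and $q\ln(1/q)\le p$ give
$$p\,\frac{d\ln n}{dp}\le1-\frac{4p}q+\ln R_1 .$$
The right side decreases in $p$, and at $p=0.16$ it is below $0.239-0.243<0$. So $n$ peaks below $0.16$.

*Upper bound on $B$.* Activate sites one at a time. Each activation lowers $N_{\rm b}$ by 2, except that the last site of a tree component of vacancies lowers it by 4. Counting only one-site and two-site trees gives
$$B\le4pq-2\Delta-2(qp^4+2q^2p^6).$$
A vacancy with two seed neighbors is activated if one of its other two neighbors touches three seeds. Hence
$$\Delta\ge q\big[p^4+4p^3q+6p^2q^2(2p^3-p^5)\big],$$
and so
$$B\le4pq^2(1+pq)-12p^5q^3(2-p^2)-4p^6q^2 .$$
The first term is below $0.528$ for $p\le1/6$ and for $p\ge3/5$. On $[1/2,3/5]$ it decreases while both subtracted terms increase, so there $B\le135/256$. Thus $B<0.528$ outside $(1/6,1/2)$.

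*Lower bound on $B$.* Call a vacancy $y\in\mathbb Z^2$ *anchored* if it starts an up-right path of vacancies that is infinite or ends at the lower-left corner of a vacant plaquette. Let $v$ be the probability that a given vacancy is not anchored. Inspect $y+e_1$ and $y+e_2$. If both are vacant, failure requires a seed at $y+e_1+e_2$, and neither $y+2e_1$ nor $y+2e_2$ may be an anchored vacancy. Consequently,
$$v\le p^2+2pqv+pq^2\big[p^2+(1-p^2)v\big].$$
At $p=1/5$ this gives $v<0.081$. A site then fails to be an anchored vacancy with probability $u=p+qv<0.265$.

Apply the four rotations of this definition to the four neighbors of a site, using four disjoint quadrants. A vacancy with two anchored neighbors stays inactive. Requiring one neighbor to be a seed and at least two of the other three to be anchored gives
$$B(1/5)\ge4pq(1-3u^2+2u^3)>0.5289 .$$
All maximizers of $B$ therefore lie in $(1/6,1/2)$.

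*The peak of $\Delta$.* Let $\theta=q-\Delta$ be the inactive density, and let $\bar p$ be the largest maximizer of $B$. An inactive site has at most two active neighbors, so $\theta(\bar p)\ge B(\bar p)/2>1/4$. For $0<p\le\bar p$ we thus have $1/4<\theta<q$ and $q>1/2$.

The function $x\ln(1/x)$ is strictly concave and takes equal values at $1/4$ and $1/2$. It follows that $\theta\ln(1/\theta)>q\ln(1/q)$. Equation (1) gives $-d\theta/dp>1$, that is, $d\Delta/dp>0$ on $(0,\bar p]$. Every maximizer of $\Delta$ therefore exceeds $\bar p$. ∎

### D. Relation to the simulation data

The table compares Eq. (5) with the pairs $p^*_{\rm s}/p^*_{\rm e}$ reported in Ref. [11].

| $L$ | $k=3$, Eq. (5) | $k=3$, Ref. [11] | $k=4$, Eq. (5) | $k=4$, Ref. [11] |
|---|---|---|---|---|
| 60 | 0.591 | 0.597 / 0.583 | 0.769 | 0.763 / 0.757 |
| 90 | 0.623 | 0.623 / 0.617 | 0.791 | 0.790 / 0.783 |
| 120 | 0.644 | 0.637 / 0.630 | 0.806 | 0.803 / 0.797 |
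| 180 | 0.672 | 0.670 / 0.663 | 0.825 | 0.823 / 0.817 |

The heights agree less closely. At $L=180$, Eq. (5) gives about $1950$ and $9200$, against reported $G_{\rm e}$ peaks of $1854$ and $7077$.

Reference [11] found no peak of $n$ for $k=3$. The proof of Theorem 3 shows that one exists below $p=0.16$, at or beyond the edge of the scanned range $p\ge0.15$.

For $k=2$, convergence is logarithmically slow, and Theorem 1 is not a quantitative description of small lattices. Even so, five of the six reported peaks at $L=120$ are in the predicted order. Only that of $n$ is out of place.

## IV. Conclusion

The response peaks split at each of the thresholds $k=2,3,4$. At $k=2$, the cluster-boundary peaks are bounded and precede all others. At $k=3,4$, they diverge with exponents $6/5$ and $3/2$ and follow all others. These exponents are fixed by the sizes of the smallest core and the smallest cage.

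Two finer comparisons are not settled here. We have not placed the $k=3$ variance peak relative to the other three interior peaks, nor separated $p^*_{\rm e}$ from $p^*_{\rm s}$ for $k=3,4$.

## Appendix A: Proof of Lemma 1

Put $\ell=\lceil100\epsilon^{-1}\ln\epsilon^{-1}\rceil$. Let $E_x$ be the event that $x$ is the lower-left corner of an internally filled rectangle with long side in $[\ell,2\ell]$, and let $\chi=\mathbb P(E_0)$.

We count droplets by the standard declumping device [12]. Let $D_x$ be the event that $E_x$ occurs but no $E_{x+y}$ does, for lexicographically negative $y$ with $\|y\|_\infty\le2\ell$. Define $\nu=\mathbb P(D_0)$ and $H=N\nu$.

Suppose $E_x$ occurs and no $E_y$ with $2\ell<\|y-x\|_\infty\le4\ell$ does. Then the first $y$ with $\|y-x\|_\infty\le2\ell$ for which $E_y$ occurs satisfies $D_y$. The events $E_x,E_y$ are independent when $\|y-x\|_\infty>2\ell$, so
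$$\nu\le\chi\le C\ell^2(\nu+\chi^2).$$
With (II), this gives $\chi\le C\ell^2\nu$ and
$$\ln\nu=-2\lambda/p+O(\epsilon^{-1/2})\qquad\text{on }[\epsilon/4,3\epsilon].\tag{A1}$$
The first claim follows.

To obtain derivatives we use exponential tilting. The event $D_0$ depends on $M=O(\ell^2)$ sites. Let $T$ be the number of seeds among them, and regard $\nu$ as a function of $z=\ln(p/q)$. Then
$$\ln\langle e^{sT}\mid D_0\rangle=\ln\nu(z+s)-\ln\nu(z)+M\ln(q+pe^s).$$
Take $p\in I$ and $s=\pm\epsilon^{1/4}$. By Eq. (A1) and $1/p=1+e^{-z}$, the right side is $sT_0+O(\epsilon^{-1/2}\ln^2\epsilon)$, where $T_0=Mp+2\lambda/p$. Integrating the resulting exponential tail bounds gives
$$\langle(T-T_0)^2\mid D_0\rangle=O(\epsilon^{-3/2}\ln^4\epsilon).$$
Consequently,
$$\partial_z\ln\nu=\langle T\mid D_0\rangle-Mp=2\lambda/p+O(\epsilon^{-3/4}\ln^2\epsilon),$$
$$\partial_z^2\ln\nu=\operatorname{Var}(T\mid D_0)-Mpq=O(\epsilon^{-3/2}\ln^4\epsilon).$$
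The remaining claims follow from $dz/dp=1/(pq)$ and $H''/H'=(\ln H)'+(\ln H)''/(\ln H)'$. ∎

## Appendix B: Proof of Lemma 2

**Absence of droplets.** Let $Q$ be the event that no $E_x$ occurs. By (I), on $Q$ all final clusters are internally filled rectangles with sides below $\ell$.

The argument of Appendix A shows that $Q$ differs from the event that no $D_x$ occurs by probability $O(N\ell^2\chi^2)$. Distinct $D_x,D_y$ are incompatible if $\|x-y\|_\infty\le2\ell$, and otherwise have joint probability at most $\chi^2$. Their dependence range is $O(\ell)$, so (III) gives
$$\mathbb P(Q)=e^{-H}+O(N\ell^2\chi^2).$$

A droplet at $x$ activates the torus under two conditions. First, every row and column of the $\ell$-square with corner $x$ contains a seed. Second, for every $\ell\le j<L$, so do the two length-$j$ segments bordering the $j$-square on the top and right. By the Harris inequality,
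$$0\le S-\mathbb P(Q)\le N\chi(2\ell+2/p)q^\ell .$$
On $I$ we have $q^\ell\le\epsilon^{33}$, $\ell\le\epsilon^{-2}$, and $N\chi\le C\ell^2H$. Thus both $S$ and $\mathbb P(Q)$ equal $e^{-H}+O(\epsilon^{20})$ as long as $H\le1/\epsilon$. For all larger $p$, monotonicity gives $S=O(\epsilon^{20})$. The estimates therefore hold throughout $I$.

For $p\ge\epsilon/3$, every horizontal or vertical segment of length $\ell'=\lceil\epsilon^{-3}\rceil$ contains a seed, except with probability at most $2Ne^{-1/(3\epsilon^2)}$. In that case either the torus fills or all clusters are rectangles with sides below $\ell'$, so $G\le4\ell'$. Since always $G\le2N$, the event $Q^c$ contributes $O(\epsilon^{17})$ to the means of $G$, $n$, $B$, and $1-\rho_\infty$. The same bounds prove the claim for $p\ge2\epsilon$.

**Concentration on $Q$.** Each observable is a density $N^{-1}\sum_xf_x$ or a ratio of two such densities. Here $f_x\in[0,4]$ is determined by the cluster of $x$, and clusters are counted by their lower-left corners. Let $\tilde f_x$ be computed from only the seeds in the box of radius 200 around $x$.

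On $Q$, the two values differ only if the cluster of $x$ has a side exceeding 200. By (I), that cluster then contains an internally filled rectangle with long side in $[100,200]$. This has probability $O(\ell^2p^{50})$.

The spatial average of $\tilde f_x$ has variance $O(1/N)$, and $O(p^2/N)$ for the non-singleton quantities. By Markov's and Chebyshev's inequalities, each density on $Q$ is within $O(p^2\epsilon^{18})$ of the polynomial $\langle\tilde f_0\rangle$, outside an event of probability $O(\epsilon^{20})$. This holds on $I$, and for the non-singleton quantities on all of $[L^{-0.9},2\epsilon]$.

Define $P_\alpha$ as the corresponding polynomial or ratio of polynomials. The denominator is of order $p^2$, and $G\le4\ell$ on $Q$. In the ranges just stated, each observable $O_\alpha$ therefore satisfies
$$\langle O_\alpha\mathbf 1_Q\rangle=\mathbb P(Q)P_\alpha+O(\epsilon^{18}).\tag{B1}$$
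For $1-\rho_\infty$, the polynomial is $1-O(p)$.

**Coefficients.** The non-singleton clusters that need at most three seeds are listed below. Seed sets are counted over both orientations.

| Shape | 2×1 | 3×1 | 2×2 | 4×1 | 3×2 | 5×1 | 4×2 | 3×3 |
|---|---|---|---|---|---|---|---|---|
| Seeds needed | 2 | 2 | 2 | 3 | 3 | 3 | 3 | 3 |
| Smallest seed sets | 2 | 2 | 2 | 4 | 20 | 2 | 16 | 14 |
| Boundary sites | 2 | 3 | 4 | 4 | 6 | 5 | 8 | 8 |
| Boundary edges | 6 | 8 | 8 | 10 | 10 | 12 | 12 | 12 |

The three larger counts arise as follows, for a fixed orientation.

- A $3\times2$ rectangle has one seed per column, not all in one row (6 ways), or one full end column and a seed in the other end column (4 ways).
- A $4\times2$ rectangle has a diagonal pair at one end and a seed in the far column (8 ways).
- A $3\times3$ square has a diagonal pair in a corner plaquette and a seed at the opposite corner ($8-2$ ways), or two adjacent corners and a seed on the opposite side ($12-4$ ways). The subtractions remove double counts.

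With at most three seeds present, an internally filled non-singleton $i\times j$ rectangle is a cluster exactly when the $4(i+j)+4$ outside sites within distance 2 are vacant. The filling probabilities of the first three shapes have no $p^3$ term. Up to $O(p^4)$, the densities of non-singleton clusters, of their boundary sites, and of their boundary edges are thus
$$6p^2-56p^3,\qquad18p^2+42p^3,\qquad44p^2-208p^3 .$$
Their ratios give $P_{\rm s}$ and $P_{\rm e}$. Likewise $P_n=pq^{12}+O(p^3)$ and $P_B=4P_n+44p^2+O(p^3)$.

**The range $p\le\epsilon/3$.** The bounds $\langle n\rangle\le p$ and $\langle B\rangle\le4p$ suffice for $n$ and $B$. For $G$, monotonicity and (II) give $\langle G\mathbf 1_{Q^c}\rangle\le2N^2\chi\le N^{-1+o(1)}$. Equation (B1) then covers $p\ge L^{-0.9}$.

For $p<L^{-0.9}$, consider the event $F$ that the seeds split into singles and pairs $\{x,x+y\}$, with
$$y\in\{(1,0),(0,1),(2,0),(0,2),(1,1),(1,-1)\},$$
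where singles are at mutual distance at least 3 and each base point $x$ is at distance at least 10 from all singles and other base points. Failure of $F$ requires three nearby seeds, so $\mathbb P(F^c)=O(Np^3)=O(L^{-0.7})$.

Given $F$, the singles, and the base points, the vectors $y$ are independent and uniform. The conditional mean of $G$ is therefore $P_\alpha(0)$, or zero if there are no pairs. Since $G\le4\ell$ on $Q$, we obtain $\langle G\rangle\le P_\alpha(0)+o(\epsilon)$. ∎

## Appendix C: Convergence of the interior curves

For $k=4$, the process stops after one step. For $k=3$, we adapt Camia's plaquette argument [10] to the torus.

Suppose $x$ is activated at time $t\ge2$, and let $y$ be a neighbor activated at time $t-1$. Activation times strictly decrease along any nonbacktracking walk of vacancies starting with $x,y$, because each site needs its other three neighbors to be active first. With $x$ deleted, the vacancy component of $y$ therefore contains a path of $t-1$ sites from $y$, but no plaquette.

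For $q\le1/4$, path counting bounds the probability of this by $C(3/4)^t$. For $q\ge1/4$, note that the component reaches sup-distance at least $(\sqrt t-1)/2$ from $x$. Reveal boxes of radii $2,4,6,\dots$ around $x$. Whenever the component reaches the current boundary, an adjacent unrevealed plaquette in the next box is vacant with probability $q^4$. In both cases, activation at time $t$ has probability at most $Ce^{-c\sqrt t}$, uniformly in $p$ and $L$, and also on $\mathbb Z^2$.

The state of a site at time $t$ depends only on seeds within distance $t$. Local means and covariances of the final state therefore converge uniformly to their values on $\mathbb Z^2$, which are uniform limits of polynomials. Covariances at distance $j$ are $O(e^{-c\sqrt j})$, so their sum $Nk_2$ converges uniformly as well.

All four limits vanish at $p=0,1$. For $0<p<1$, finite patterns of positive probability give $n,B,\Delta>0$. The Harris inequality gives $\sigma^2\ge\theta(1-\theta)>0$, where $\theta$ is the inactive density. ∎
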